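\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\asp}{\operatorname{ASP}}
\newcommand{\sa}{s_\alpha}
\newcommand{\sbe}{s_\beta}
\newcommand{\sai}{s_{\alpha^{-1}}}
\newcommand{\sbei}{s_{\beta^{-1}}}
\newcommand{\ca}{\chi_\alpha}
\newcommand{\cb}{\chi_\beta}
\newcommand{\resL}{\triangleleft}
\newcommand{\resR}{\triangleright}
\newcommand{\lechi}{\leq_\chi}

\title[The extended Demazure product via sorting]{The extended Demazure product on integer permutations via sorting a finite window}
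\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Demazure product of two finite permutations can be computed by min-plus multiplication of their rank matrices. Pflueger proved that the same formula defines an associative product on all permutations of $\ZZ$ that change only finitely many signs. We give a short proof of this theorem. Bubble-sorting one factor on a finite window, while passing the swaps greedily to the other factor, preserves the min-plus product and makes it agree with an ordinary product on any prescribed row or column. No Monge inequality, duality or compactness argument is needed. The same sorting also yields Pflueger's greedy characterization, residual and reduction theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_n$ for the transposition of $n$ and $n+1$. The \emph{Demazure product} on the symmetric group $S_d$ is the monoid structure $\star$ determined by
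\begin{equation}
\label{eq:basic}
\alpha \star \sigma_n = \begin{cases}
\alpha \sigma_n & \text{if } \alpha(n) < \alpha(n+1),\\
\alpha & \text{if } \alpha(n) > \alpha(n+1).
\end{cases}
\end{equation}
Tiskin \cite{tiskinMonge} showed that it corresponds to min-plus multiplication of the matrices
\[ \sa(a,b) = \#\{ n \geq b:\ \alpha(n) < a \}. \]
Pflueger \cite{pfl} used this description to extend $\star$ to an uncountable group of permutations of $\ZZ$, for use in Brill--Noether theory \cite{pflHBN}. The difficulty is to show that the min-plus product of two such matrices again comes from a permutation. In $S_d$ one can move simple transpositions from one factor to the other until none are left, but in the larger group this process need not end.

This paper observes that the process does not have to end. Once it has been carried out on a finite window $[-N,N]$, the \emph{ordinary} product of the two new factors already gives the right answer on an entire row or column of the matrix, provided that $N$ is large enough for that row or column. The columns then define a function $\ZZ \to \ZZ$, and the rows show that it is a bijection.

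\subsection{Conventions and key definitions}

Our notation follows \cite{pfl}. We write $\NN = \{0,1,2,\dots\}$, and $\delta(P)$ is $1$ or $0$ according as $P$ is true or false. Permutations are bijections $\ZZ \to \ZZ$, and elements of $S_d$ fix the integers outside $[1,d]$. The group $\asp$ of \emph{almost-sign-preserving} permutations consists of those $\alpha$ for which $\{n: \alpha(n) < 0\}$ and $\{n: n<0\}$ have finite symmetric difference. For $\alpha \in \asp$ and any $a \in \ZZ$, it follows that
\begin{equation}
\label{eq:tails}
\alpha(n) < a \text{ for all } n \ll 0, \qquad \alpha(n) \geq a \text{ for all } n \gg 0.
\end{equation}
So the \emph{slipface function} $\sa$ takes values in $\NN$. We regard a function $s: \ZZ^2 \to \NN$ as a matrix, with \emph{rows} $s(a,\cdot)$ and \emph{columns} $s(\cdot,b)$, and write
\[ (s \star t)(a,b) = \min_{\ell \in \ZZ} \big[ s(a,\ell) + t(\ell,b) \big]. \]

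The \emph{Bruhat order} is defined by $\alpha \leq \beta$ if $\sa \leq \sbe$ entrywise. The \emph{shift} of $\alpha$ is $\ca = \sa(0,0) - \sai(0,0)$, and $\alpha \lechi \beta$ abbreviates ``$\alpha \leq \beta$ and $\ca = \cb$.'' Neither notion is used in the proof of Theorem \ref{thm:A}.

\subsection{Main results}

All the theorems below are due to Pflueger \cite{pfl}, and we keep his labels. Our main purpose is a simpler proof of the first.

\begin{customthm}{A}
\label{thm:A}
For all $\alpha, \beta \in \asp$ there is a unique $\alpha \star \beta \in \asp$ such that
\[ s_{\alpha \star \beta}(a,b) = \min_{\ell \in \ZZ} \big[ \sa(a,\ell) + \sbe(\ell,b) \big] \qquad \text{for all } a,b \in \ZZ. \]
The operation $\star$ is associative, satisfies Equation \eqref{eq:basic} for all $\alpha \in \asp$ and $n \in \ZZ$, and restricts to the Demazure product on $S_d$.
\end{customthm}

The other main results of \cite{pfl} can be read off from the same construction, so we prove them as well.

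\begin{customthm}{B}
\label{thm:B}
For all $\alpha, \beta \in \asp$, the permutation $\alpha \star \beta$ is the Bruhat-maximum of each of the sets
\[ \{ \alpha_1 \beta_1:\ \alpha_1 \leq \alpha,\ \beta_1 \leq \beta \}, \qquad
\{ \alpha \beta_1:\ \beta_1 \lechi \beta \}, \qquad
\{ \alpha_1 \beta:\ \alpha_1 \lechi \alpha \}. \]
\end{customthm}

\begin{thm}
\label{thm:res}
For all $\alpha, \beta \in \asp$ there is a unique $\alpha \resL \beta \in \asp$, the \emph{left residual}, such that
\[ s_{\alpha \resL \beta}(a,b) = \max_{\ell \in \ZZ} \big[ \sa(a,\ell) - \sbei(b,\ell) \big] \qquad \text{for all } a,b \in \ZZ. \]
It has shift $\ca + \cb$, and $\alpha \resL \beta^{-1} = \min \{ \gamma \in \asp: \gamma \star \beta \geq \alpha \}$. The residual $\alpha \resL \sigma_n$ is $\alpha \sigma_n$ if $\alpha(n) > \alpha(n+1)$, and $\alpha$ otherwise.
\end{thm}

\begin{customthm}{C}
\label{thm:C}
Suppose that $\alpha \star \beta \geq \gamma$ in $\asp$, and let $\alpha_1 = \gamma \resL \beta^{-1}$. Then the set $\{ \rho \in \asp: \alpha_1 \star \rho \geq \gamma \}$ has a minimum $\beta_1$, denoted $\alpha_1^{-1} \resR \gamma$, and
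\[ \alpha_1 \star \beta_1 = \alpha_1 \beta_1 = \gamma, \qquad \alpha_1 \leq \alpha, \qquad \beta_1 \lechi \beta. \]
If $\ca + \cb = \chi_\gamma$, then also $\alpha_1 \lechi \alpha$.

Consequently, if $\alpha,\beta,\gamma$ lie in a subgroup $G \leq \asp$ closed under $\resL$ and $\ca + \cb = \chi_\gamma$, then $\alpha \star \beta \geq \gamma$ if and only if $\gamma = \alpha_1 \star \beta_1 = \alpha_1 \beta_1$ for some $\alpha_1 \lechi \alpha$ and $\beta_1 \lechi \beta$ in $G$.
\end{customthm}

The hypothesis on shifts is necessary for $\alpha_1 \lechi \alpha$, as one sees by taking $\alpha(n) = n-1$ and $\beta = \gamma = \mathrm{id}$.

\subsection{Background on Demazure products}

There are two known ways to see that $\sa \star \sbe$ comes from a permutation. The first characterizes the matrices $\sa$ by a Monge (submodularity) inequality and boundary conditions, and checks that these are preserved; see \cite[\S\S 2.3, 3.1]{tiskinSemi} for $S_d$. This is the route taken for $\asp$ in \cite{pfl}. There the boundary conditions become axioms on behavior at infinity, which are verified using the shift and a duality (\S\S 2--3). Submodularity is proved by tracking the largest minimizing $\ell$, and the permutation is recovered from second differences (\S 4). Equation \eqref{eq:basic} then needs a separate argument (\S\S 3.2, 5, 8.2). Our proof of Theorem \ref{thm:A} needs no characterization of the matrices $\sa$, and Equation \eqref{eq:basic} is simply the case in which the sorting takes one step.

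The second way is induction on the length of $\beta$. It is sketched for $S_d$ by Chan and Pflueger \cite{cp}, and carried out in \cite[\S 3.1]{pflGraphs} for extended affine permutations and for permutations with finitely many inversions. It is closely related to Tiskin's combing of seaweed braids \cite{tiskinMonge}. These arguments are the nearest to ours, and Lemma \ref{lem:move} is a restatement of their inductive step. Pflueger suggests in \cite[\S 1]{pfl} that limit arguments from Coxeter groups might give many of his results, and mentions a proof of Theorem \ref{thm:B} by simple transpositions and Zorn's lemma. Limits of finite Demazure products are also used for permutons \cite{defant, pt}. What we add is Lemma \ref{lem:window}, which says that whole rows and columns become exact after finitely many steps.

The counting identities \eqref{eq:count} and \eqref{eq:countRes} appear in \cite[\S 5]{pfl}, where they are applied after $\star$ and $\resL$ have been constructed. Section \ref{sec:greedy} follows the plan of \cite[\S\S 5--6]{pfl}, except that the weak order relations come directly from the sorting. For Coxeter groups, Theorem \ref{thm:B} and the residual are found in work of He \cite{heSubalgebra, heMinimal}. Everything we use is proved below.

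\subsection{Outline of the paper}

Section \ref{sec:prelim} records a counting identity and a limit lemma, and Section \ref{sec:star} proves Theorem \ref{thm:A}. A reader interested only in that theorem may stop there. Section \ref{sec:res} treats the shift and proves Theorem \ref{thm:res}, and Section \ref{sec:greedy} proves Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries on almost-sign-preserving permutations}
\label{sec:prelim}

This section contains the elementary facts about slipface functions that we need. By definition,
\begin{equation}
\label{eq:diff}
\sa(a,b) - \sa(a,b+1) = \delta(\alpha(b) < a).
\end{equation}
Thus columns $b$ and $b+1$ of $\sa$ determine $\alpha(b)$, while row $a$ and the set $\{n: \alpha(n) < a\}$ determine each other.

\begin{lemma}
\label{lem:limit}
Let $\gamma_1, \gamma_2, \ldots \in \asp$, and suppose that each row and each column of $s_{\gamma_N}$ is eventually independent of $N$. Then there is $\gamma \in \asp$ such that, for each $a$ and all $N \gg 0$ (depending on $a$), we have $s_\gamma(a,\cdot) = s_{\gamma_N}(a,\cdot)$ and $\gamma^{-1}(a) = \gamma_N^{-1}(a)$.
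\end{lemma}

\begin{proof}
Since the columns stabilize, $\gamma_N(b)$ is eventually equal to a constant $\gamma(b)$. Since the rows stabilize, the set $\{n: \gamma_N(n) < a\}$ is eventually constant, and it must then equal $\{n: \gamma(n) < a\}$. Comparing these sets for $a$ and $a+1$ shows that $\gamma$ takes the value $a$ exactly once, namely at $\gamma_N^{-1}(a)$ for $N \gg 0$. So $\gamma$ is a permutation with the stated rows, and the case $a=0$ shows that $\gamma \in \asp$.
\end{proof}

Throughout the paper, we encode a pair $(\alpha,\beta)$ of elements of $\asp$ by the two sequences
\[ x_n = \alpha(n), \qquad y_n = \beta^{-1}(n) \qquad (n \in \ZZ). \]
Fix $a,b \in \ZZ$, and let $f(\ell) = \sa(a,\ell) + \sbe(\ell,b)$. Then $s_{\alpha\beta}(a,b) = \#\{n: x_n < a,\ y_n \geq b\}$ and
\begin{equation}
\label{eq:f}
f(\ell) = \#\{ n \geq \ell:\ x_n < a \} + \#\{ n < \ell:\ y_n \geq b \}.
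\end{equation}
Call an index $n$ \emph{low} if $x_n < a$ and $y_n < b$, and \emph{high} if $x_n \geq a$ and $y_n \geq b$. An index with $x_n < a$ and $y_n \geq b$ is counted exactly once in Equation \eqref{eq:f}, and one with $x_n \geq a$ and $y_n < b$ is not counted. Therefore
\begin{equation}
\label{eq:count}
f(\ell) = s_{\alpha\beta}(a,b) + \#\{ \text{low } n \geq \ell \} + \#\{ \text{high } n < \ell \}.
\end{equation}

\section{The Demazure product $\star$ via sorting}
\label{sec:star}

This section proves Theorem \ref{thm:A}, using the following operation on pairs.

\begin{defn}
A \emph{greedy move} at $n$ is allowed when $y_n > y_{n+1}$. It puts $y_n, y_{n+1}$ in increasing order and puts $x_n, x_{n+1}$ in decreasing order. In other words, it replaces $\beta$ by $\sigma_n \beta$, and $\alpha$ by the right side of Equation \eqref{eq:basic}.
\end{defn}

\begin{lemma}
\label{lem:move}
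A greedy move does not change $\sa \star \sbe$.
\end{lemma}

\begin{proof}
Fix $a,b$. By Equation \eqref{eq:f}, a move at $n$ leaves $f(\ell)$ unchanged for $\ell \neq n+1$. By Equation \eqref{eq:count}, $f(n+1)$ is smaller than both $f(n)$ and $f(n+2)$ only if $n$ is low and $n+1$ is high. This requires $y_n < y_{n+1}$, which is false before the move, and $x_n < x_{n+1}$, which is false after it. So $\ell = n+1$ may be omitted from the minimum both before and after the move.
\end{proof}

Given $(\alpha,\beta)$ and $N \geq 1$, make greedy moves at indices $-N \leq n < N$, in any order, until $y_{-N} < \cdots < y_N$. This is a bubble sort of a finite list, so it terminates, and it changes neither sequence outside the \emph{window} $[-N,N]$. Call the resulting pair $(\alpha_N,\beta_N)$, and let
\[ \gamma_N = \alpha_N \beta_N \in \asp. \]

\begin{lemma}
\label{lem:window}
Any given row or column of $\sa \star \sbe$ equals the corresponding row or column of $s_{\gamma_N}$ for all $N \gg 0$.
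\end{lemma}

\begin{proof}
By Equation \eqref{eq:tails}, we may take $N$ so large that
\begin{itemize}
\item if row $a$ is given, then $x_n < a$ for $n < -N$ and $x_n \geq a$ for $n > N$;
\item if column $b$ is given, then $y_n < b$ for $n < -N$ and $y_n \geq b$ for $n > N$.
\end{itemize}
These conditions still hold after sorting. Consider the sorted pair $(\alpha_N,\beta_N)$ and any entry $(a,b)$ of the given row or column. In either case, no index to the left of the window is high, and no index to its right is low. Since $y$ increases on the window, there is $\ell \in [-N,N+1]$ with $y_n < b$ for $-N \leq n < \ell$ and $y_n \geq b$ for $\ell \leq n \leq N$. So no $n < \ell$ is high and no $n \geq \ell$ is low. Lemma \ref{lem:move} and Equation \eqref{eq:count} now give
\[ (\sa \star \sbe)(a,b) = (s_{\alpha_N} \star s_{\beta_N})(a,b) = s_{\gamma_N}(a,b). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
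Lemmas \ref{lem:window} and \ref{lem:limit} give $\gamma \in \asp$ with $s_\gamma = \sa \star \sbe$, and $\gamma$ is unique by Equation \eqref{eq:diff}. Associativity holds because both bracketings of $\sa \star \sbe \star s_\rho$ have $(a,b)$ entry $\min_{\ell,m} [\sa(a,\ell) + \sbe(\ell,m) + s_\rho(m,b)]$.

If $\beta = \mathrm{id}$, there are no moves, so $\alpha \star \mathrm{id} = \alpha$. If $\beta = \sigma_n$ and $N > |n|$, the sorting is a single move at $n$, after which $\beta_N = \mathrm{id}$ and $\gamma_N = \alpha_N$. This is Equation \eqref{eq:basic}. Applying it along a reduced word for $\beta \in S_d$, and using associativity, recovers the Demazure product on $S_d$.
\end{proof}

\begin{eg}
Let $\alpha = \beta = 2\,3\,1 \in S_3$. With $x$ written above $y$, the sorting is
\[ \begin{pmatrix} 2&3&1\\ 3&1&2 \end{pmatrix} \longrightarrow
\begin{pmatrix} 3&2&1\\ 1&3&2 \end{pmatrix} \longrightarrow
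\begin{pmatrix} 3&2&1\\ 1&2&3 \end{pmatrix}, \]
so $\alpha \star \beta = 3\,2\,1$. For an infinite example, let $S \subset \ZZ$ contain no two consecutive integers, and let $\beta = \sigma_S = \prod_{n \in S} \sigma_n$. The sorting makes one move at each $n \in S \cap [-N,N)$. Hence for every $\alpha \in \asp$ we have $\alpha \star \sigma_S = \alpha \sigma_T$, where $T = \{n \in S: \alpha(n) < \alpha(n+1)\}$. This covers the Coxeter generators of the affine symmetric groups.
\end{eg}

\section{The shift and the residual $\resL$}
\label{sec:res}

This section proves Theorem \ref{thm:res} by sorting $x$ in the opposite direction. We first need the basic properties of the shift, as in \cite[\S 2.1]{pfl}.

\subsection{Properties of the shift}

For $\alpha \in \asp$ and $a,b \in \ZZ$,
\[ \sa(a,b) - \sai(b,a) = \sum_{n \in \ZZ} \big[ \delta(\alpha(n) < a) - \delta(n < b) \big] = \ca + a - b. \]
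Indeed, the sum has finite support, equals $\ca$ at $a=b=0$, rises by one when $a$ does, and falls by one when $b$ rises by one. Therefore
\begin{equation}
\label{eq:dual}
\sa(a,b) - \sbe(a,b) = \sai(b,a) - \sbei(b,a) \qquad \text{whenever } \ca = \cb.
\end{equation}
Adding and subtracting $\delta(\beta(n) < 0)$ in each term of the sum for $\chi_{\alpha\beta}$ gives $\chi_{\alpha\beta} = \ca + \cb$. In particular the involutions $\sigma_n$ have shift $0$, and by Equation \eqref{eq:dual} inversion preserves $\lechi$.

\begin{lemma}
\label{lem:shift}
For all $\alpha,\beta \in \asp$, $\chi_{\alpha \star \beta} = \ca + \cb$ and $(\alpha \star \beta)^{-1} = \beta^{-1} \star \alpha^{-1}$.
\end{lemma}

\begin{proof}
Moves preserve the shift of each factor, so every $\gamma_N$ has shift $\ca + \cb$. The shift of $\gamma_N$ depends only on $\{n: \gamma_N(n) < 0\}$, that is, on row $0$, so it passes to the limit in Lemma \ref{lem:limit}.

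Replacing $(\alpha,\beta,a,b)$ by $(\beta^{-1},\alpha^{-1},b,a)$ exchanges $x$ and $y$ and keeps the same low and high indices. By Equation \eqref{eq:count} and then Equation \eqref{eq:dual},
\[ s_{\beta^{-1} \star \alpha^{-1}}(b,a) - s_{(\alpha\beta)^{-1}}(b,a)
= s_{\alpha \star \beta}(a,b) - s_{\alpha\beta}(a,b)
= s_{(\alpha \star \beta)^{-1}}(b,a) - s_{(\alpha\beta)^{-1}}(b,a). \qedhere \]
\end{proof}

\subsection{The operation $\resL$ via sorting}

A \emph{stingy move} at $n$ is allowed when $y_n > y_{n+1}$, and puts both $y_n,y_{n+1}$ and $x_n,x_{n+1}$ in increasing order.

\begin{proof}[Proof of Theorem \ref{thm:res}]
Fix $a,b$, and let
\[ g(\ell) = \sa(a,\ell) - \sbei(b,\ell) = \#\{n \geq \ell: x_n < a\} - \#\{n \geq \ell: y_n < b\}. \]
Checking the four types of index as before gives
\begin{equation}
\label{eq:countRes}
g(\ell) = s_{\alpha\beta}(a,b) - \#\{n \geq \ell:\ x_n \geq a,\ y_n < b\} - \#\{n < \ell:\ x_n < a,\ y_n \geq b\}.
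\end{equation}
So $r(a,b) = \max_\ell g(\ell)$ exists, and $r \leq s_{\alpha\beta}$. A stingy move at $n$ can change only $g(n+1)$. By Equation \eqref{eq:countRes}, this value exceeds both $g(n)$ and $g(n+2)$ only if $y_n < b \leq y_{n+1}$ and $x_n \geq a > x_{n+1}$. The first condition fails before the move and the second fails after it, so stingy moves preserve $r$.

Define $(\alpha_N,\beta_N)$ and $\gamma_N = \alpha_N\beta_N$ as in Section \ref{sec:star}, using stingy moves. For fixed $b$ and $N \gg 0$, the sorted pair has $\{n: y_n < b\} = \{n: n < \ell\}$ for some $\ell$. Equation \eqref{eq:countRes} then shows that column $b$ of $s_{\gamma_N}$ is column $b$ of $r$. In particular, each value $\gamma_N(n)$ is eventually constant.

For the rows, fix $a$ and use Equation \eqref{eq:tails} to choose $p < q$ with $s_{(\alpha\beta)^{-1}}(p,a) = s_{\alpha\beta}(a,q) = 0$. For $N \gg 0$ we have $s_{\gamma_N} = r \leq s_{\alpha\beta}$ on columns $p$ and $q$. Hence $s_{\gamma_N}(a,q) = 0$. Since $\gamma_N$ and $\alpha\beta$ have the same shift, Equation \eqref{eq:dual} also gives $s_{\gamma_N^{-1}}(p,a) = 0$. So the set $\{n: \gamma_N(n) < a\}$ contains every $n<p$ and no $n \geq q$. It is therefore determined by $\gamma_N(p), \dots, \gamma_N(q-1)$, and is eventually constant.

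Lemma \ref{lem:limit} now gives $\alpha \resL \beta \in \asp$ with slipface function $r$. As for $\star$, it is unique, its shift is $\ca + \cb$, and the formula for $\alpha \resL \sigma_n$ is the case of a single move. Finally, $\gamma \star \beta \geq \alpha$ and $\gamma \geq \alpha \resL \beta^{-1}$ both say that $s_\gamma(a,\ell) + \sbe(\ell,b) \geq \sa(a,b)$ for all $a,\ell,b$.
\end{proof}

\section{Greediness and the reduction theorem}
\label{sec:greedy}

This section deduces Theorems \ref{thm:B} and \ref{thm:C} from two lemmas on the right weak preorder. Say that a value $d$ \emph{precedes} a value $c$ in $\alpha$ if $\alpha^{-1}(d) < \alpha^{-1}(c)$. Write $\alpha \leq_R \gamma$ if, whenever $d > c$ and $d$ precedes $c$ in $\alpha$, the same is true in $\gamma$.

\begin{lemma}
\label{lem:weak}
For all $\alpha,\beta \in \asp$, $\alpha \resL \beta \leq_R \alpha \leq_R \alpha \star \beta$.
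\end{lemma}

\begin{proof}
Let $\gamma$ be $\alpha \star \beta$ or $\alpha \resL \beta$, and fix $d > c$. Take $N$ so large that the window contains $\alpha^{-1}(c)$ and $\alpha^{-1}(d)$, and $\gamma_N^{-1} = \beta_N^{-1} \alpha_N^{-1}$ agrees with $\gamma^{-1}$ at $c$ and $d$. The values $c,d$ of $x$ stay in the window, on which $\beta_N^{-1}$ is increasing, so they occur in the same order in $\gamma$ as in $\alpha_N$. A greedy move can change their order in $x$ only by putting $d$ first, and a stingy move only by putting $c$ first.
\end{proof}

\begin{lemma}
\label{lem:cancel}
If $\alpha \leq_R \gamma$ and $\beta = \alpha^{-1}\gamma$, then $\alpha \star \beta = \gamma$ and $\beta = \min\{ \rho \in \asp: \alpha \star \rho \geq \gamma \}$.
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)$ has $y_n = \gamma^{-1}(x_n)$, so the hypothesis says that no $u<v$ have both $x_u > x_v$ and $y_u > y_v$. Given $a,b$, every low index is therefore smaller than every high index. Both kinds exist by Equation \eqref{eq:tails}, so some $\ell$ separates them, and Equation \eqref{eq:count} gives $\alpha \star \beta = \alpha\beta = \gamma$.

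Now suppose $\alpha \star \rho \geq \gamma$, and fix $\ell,b$ instead. The sets $U = \{u < \ell: y_u \geq b\}$ and $V = \{v \geq \ell: y_v < b\}$ are finite, and $x_u < x_v$ for all $u \in U$ and $v \in V$. Choose $a$ with $x_u < a$ on $U$ and $x_v \geq a$ on $V$. Then no $n < \ell$ is high and no $n \geq \ell$ is low, so
\[ \sa(a,\ell) + \sbe(\ell,b) = s_\gamma(a,b) \leq \sa(a,\ell) + s_\rho(\ell,b). \]
Hence $\beta \leq \rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\alpha_1 \leq \alpha$ and $\beta_1 \leq \beta$, then $\alpha_1\beta_1 \leq \alpha_1 \star \beta_1 \leq \alpha \star \beta$, by Equation \eqref{eq:count} and the monotonicity of min-plus multiplication. So $\alpha \star \beta$ bounds all three sets above. Let $\beta_1 = \alpha^{-1}(\alpha \star \beta)$. Lemmas \ref{lem:weak} and \ref{lem:cancel} give $\beta_1 \leq \beta$, and the shifts agree by Lemma \ref{lem:shift}. So $\alpha \star \beta$ lies in the first two sets. Applying this to $\beta^{-1} \star \alpha^{-1} = (\alpha \star \beta)^{-1}$ and taking inverses, which preserves $\lechi$, shows that it lies in the third.
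\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:res}, $\alpha_1 \leq \alpha$, $\alpha_1 \star \beta \geq \gamma$ and $\chi_{\alpha_1} = \chi_\gamma - \cb$. By Lemma \ref{lem:weak}, $\alpha_1 \leq_R \gamma$. Lemma \ref{lem:cancel} then shows that $\beta_1 = \alpha_1^{-1}\gamma$ is the required minimum, so that $\beta_1 \leq \beta$, and that $\alpha_1 \star \beta_1 = \gamma$. Its shift is $\chi_\gamma - \chi_{\alpha_1} = \cb$. This proves the first paragraph of the theorem.

For the second, $\alpha_1 = \gamma \resL \beta^{-1}$ and $\beta_1 = \alpha_1^{-1}\gamma$ both lie in $G$. The converse implication follows from the monotonicity of $\star$.
\end{proof}

\begin{thebibliography}{Pfl22b}

\bibitem[CP19]{cp}
M.~Chan and N.~Pflueger, \emph{Relative Richardson varieties}, arXiv:1909.12414.

\bibitem[Def25]{defant}
C.~Defant, \emph{Permutons from Demazure products}, arXiv:2505.15630.

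\bibitem[He07]{heMinimal}
X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

\bibitem[He09]{heSubalgebra}
X.~He, \emph{A subalgebra of $0$-Hecke algebra}, J. Algebra \textbf{322} (2009), 4030--4039.

\bibitem[Pfl22a]{pfl}
N.~Pflueger, \emph{An extended Demazure product on integer permutations via min-plus matrix multiplication}, arXiv:2206.14227. Section numbers refer to the revised version that reports a Lean formalization.

\bibitem[Pfl22b]{pflGraphs}
N.~Pflueger, \emph{(Hurwitz--)Brill--Noether general marked graphs via the Demazure product}, arXiv:2201.12316.

\bibitem[Pfl26]{pflHBN}
N.~Pflueger, \emph{Transmission permutations and Demazure products in Hurwitz--Brill--Noether theory}, arXiv:2604.03895.

\bibitem[PT26]{pt}
S.~Presniakov and A.~Tiskin, \emph{Geodesics in the continuous Hecke monoid}, arXiv:2610.26700.

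\bibitem[Tis07]{tiskinSemi}
A.~Tiskin, \emph{Semi-local string comparison: algorithmic techniques and applications}, arXiv:0707.3619.

\bibitem[Tis15]{tiskinMonge}
A.~Tiskin, \emph{Fast distance multiplication of unit-Monge matrices}, Algorithmica \textbf{71} (2015), 859--888.

\end{thebibliography}

\end{document}
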